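\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\wta}{\mathrm{WTA}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Detail-Free Contest Design:\\ Near-Optimal Contests for Arbitrary Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal who runs a contest seldom knows how the contestants make their choices. Some decide only whether to enter, some fine-tune their effort, and some work for pleasure. The optimal division of the prize depends on which of these behaviors is assumed. Is there a contest that does well whatever the population? We answer this question, raised by Ghosh and Kleinberg, in a model where each of $n\ge 3$ agents privately draws an entire {\em cost function} from a common distribution. The cost functions need not be convex, monotone, ordered, or finitely parametrized.

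Our main result is that in every such population, every symmetric equilibrium of the winner-take-all contest yields at least {\em half} the expected best-submission quality of the optimal rank-order contest. The factor 2 is tight for every $n\ge3$. The proof rests on a `level-set' lemma, which compares the equilibria of two contests without solving for either.

We then determine what can be achieved for other objectives without knowing the population. For the sum of the top $k$ qualities, the best possible approximation ratio is $\Theta(1+\log k)$. With a budget larger by a factor $O(\eps^{-2}\log n)$, a single contest, whose prizes are proportional to $1,\frac12,\frac13,\ldots$, elicits a $1-\eps$ fraction of the expected entries of every contest with the original budget, above every quality threshold and in every population. The factor $\log n$ is necessary.
\end{abstract}

\section{Introduction}

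Crowdsourcing platforms, question-and-answer sites and innovation prizes all rely on contributors about whom the designer knows little. A theory of incentives for such a system starts from a model of those contributors, and its advice is only as reliable as that model. The uncertainty goes beyond the value of a parameter: the designer may not know what {\em kind} of decision a contributor is making, and different contributors may be making different kinds.

One response is to build a more accurate model. Another is to look for mechanisms that work under all of the candidate models at once. How much must a designer give up if she declines to model the agents' production choices at all? We answer this question for contests.

\subsection{Contest design}

How to divide a prize among the ranks of a contest is a problem that goes back to Galton~\cite{Galton}, who recommended a $3:1$ split between first and second place. The modern answers depend on the model. When agents choose effort at a linear cost, a single prize is optimal both for total quality~\cite{MS01} and for the best quality~\cite{CHS}. With convex costs, several prizes can yield more total quality~\cite{MS01,FNS}. Ghosh and Kleinberg~\cite{GK} studied {\em simple} agents, who choose only whether to enter. They showed that equal prizes for some number of top ranks are optimal when entry costs are homogeneous, and that winner-take-all is a 3-approximation for the best quality when entry costs are arbitrary.

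Their paper closes with three questions about robustness. Is some contest approximately optimal for a {\em population} that mixes agents with different sets of alternatives? Is there a detail-free contest for other {\em objectives}, such as the sum of qualities? Is some contest nearly optimal for all values of the {\em parameters}?

The usual methods do not reach the first question. With effort choice, one orders the types so that stronger types produce more, and then solves for the equilibrium. If cost functions cross, there is no such order. The sub-equilibrium lemma of~\cite{GK} avoids solving for the equilibrium, but it uses the fact that each agent has just one possible submission. Once agents have two, a change in prizes can make some overtake their rivals while others retreat. As we will see, even doubling the prize in a winner-take-all contest can nearly halve the expected quality of the winner.

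\subsection{Our contributions}

We let an agent's private type be her whole cost function, drawn from an arbitrary distribution subject only to regularity conditions that guarantee best responses and rule out ties. This covers simple agents, the effort-choosing agents of~\cite{MS01,CHS,FNS}, and every mixture of them. We answer all three questions in this model.

Our main result (Theorem~\ref{t-main}) is that {\em winner-take-all is a 2-approximation of the optimal contest for the best submission, in every population}. The guarantee holds threshold by threshold: for every quality $x$, winner-take-all is at least half as likely as any other contest to elicit an entry better than $x$. It therefore does not depend on the scale on which quality is measured. The factor 2 is tight for every $n\ge3$, and the contest that shows this is Galton's $3:1$ split. No other fixed prize vector has a bounded ratio.

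For other objectives, ignorance of the population costs a logarithmic factor, which can be paid in budget or in value. The {\em harmonic} contest, whose $j$th prize is proportional to $1/j$, pays in budget. With $O(\eps^{-2}\log n)$ times the budget, it comes within a factor $1-\eps$ of every contest at every threshold, and hence for every monotone norm of the qualities (Theorem~\ref{t-harmonic}). Up to one further entry, it also matches a planner who sees all types and dictates all outputs. With no extra budget, a random number of equal prizes gives an $O(1+\log k)$-approximation for the sum of the top $k$ qualities (Theorem~\ref{t-lottery}). Both logarithms are necessary, even for simple agents with a common cost (Theorem~\ref{t-lower}).

The main tool is a comparison between equilibria of two different contests. At each quality level, consider how much more the first contest pays than the second. When the first contest replaces the second, every agent moves to a quality at which this difference is at least as large. So each upper level set of the difference gains probability mass. But rewards depend only on rank, so the boundary of a level set ties the two equilibrium distributions together. The result is an inequality in which the population does not appear.

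\subsection{Related work}

The closest work is~\cite{GK}. We take from it our questions, the idea of comparing output distributions without computing them, and the decomposition of a contest into contests with equal prizes. For the best submission, the closest guarantees are its 3-approximation for simple agents and the exact optimality of winner-take-all under linear costs, due to Chawla, Hartline and Sivan~\cite{CHS}. We know of no earlier constant bound for effort-choosing agents with unrestricted cost functions.

Exact results on prize design assume more structure. Fang, Noe and Strack~\cite{FNS} and Golrezaei, Hajiaghayi and Shin~\cite{GHS} treat identical agents, the latter for a wide class of objectives. Baranski and Goel~\cite{BG} take types to be cost functions, as we do, but require finitely many types ordered by marginal cost. Olszewski and Siegel~\cite{OS} drop single crossing and approximate the equilibria of contests with many players and prizes. In~\cite{KKR,Whit}, agents choose distributions of output, which our model does not cover. Ryvkin and Wu~\cite{RW} find max-min optimal prizes for identical agents with an unknown convex cost. Anagnostides et al.~\cite{Comp} bound the price of anarchy of cost-oblivious payment rules for agents who opt in or out; their rules use the principal's valuation and are not restricted to ranks.

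Several of our ingredients are standard. Adding two incentive constraints to eliminate the type is the usual monotonicity argument of mechanism design~\cite{Rochet}. Its average over types underlies the Lasry--Lions uniqueness proof~\cite{LL}, which Bayraktar and Zhang~\cite{BZ} apply to convex rank-based rewards; Corollary~\ref{c-unique} is an analogue of their result. What we add is the use of individual level sets to compare different prize vectors quantitatively. Lemma~\ref{l-dev} is a deviation argument of the kind used in price-of-anarchy bounds~\cite{ST}, and guessing a scale at random is a common device (see, e.g.,~\cite{Comp}).

\section{Model}
\label{s-model}

There are $n\ge3$ agents, and we write $m=n-1$ for the number of rivals that each one faces. We write $z^+=\max\{z,0\}$, and $|U|$ for the Lebesgue measure of $U\subseteq[0,1]$.

\medskip\noindent{\bf Agents.}
An agent either abstains, an action denoted by $\bot$, or submits an entry of quality $q\ge0$. We identify $\bot$ with $-1$ and put $Q=\{\bot\}\cup[0,\infty)$. A {\em type} is a lower semicontinuous function $c:Q\to(-\infty,\infty]$, not identically $\infty$, with $c(q)\to\infty$ as $q\to\infty$. An infinite cost marks an unavailable action. Subtracting a constant does not affect choices, so we normalize $\min c=0$.

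Types are private and are drawn independently from a distribution $F$, the {\em population}, which the agents know.\footnote{The $\sigma$-algebra on types is the usual one for random lower semicontinuous functions; see Appendix~\ref{a-exist}.} Our only assumption on $F$ is that no one quality level is a barrier for a positive fraction of agents:
\begin{equation}\label{e-N}
\text{for each } x\ge0,\qquad \liminf_{q\to x,\ q>x}c(q)\le c(x)\quad\text{with probability }1.
\end{equation}
Cost functions that are continuous on $[0,\infty)$ satisfy~\eqref{e-N} automatically. A {\em simple agent} has $c(\bot)=0$ and exactly one available quality. For simple agents, \eqref{e-N} is the assumption of~\cite{GK} that the distribution of this quality has no mass points. The model also allows entry fees, private finite menus, agents who value money differently (rescale $c$), and agents who enjoy the task ($c$ need not be increasing).

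\medskip\noindent{\bf Contests.}
A contest $\M$ is a vector of prizes $v_1\ge\cdots\ge v_n\ge0$. The $j$th best entry receives $v_j$, ties are broken at random, and abstainers receive nothing. The contest is {\em flat} if $v_1=v_n$. We normalize the budget to $1$ and call $\M$ {\em feasible} if $\sum_jv_j\le1$. The {\em simple contest} $\M^k$ awards $1/k$ to each of the top $k$ ranks, so $\M^1$ is winner-take-all. Every feasible contest is a convex combination of simple contests and the zero contest, with weight $k(v_k-v_{k+1})$ on $\M^k$, where $v_{n+1}=0$.

An entrant who beats each rival independently with probability $u$ has expected prize
\[
\phi_\M(u)=E\big[v_{1+\Bin(m,1-u)}\big].
\]
For winner-take-all this is $u^m$. With $J\sim\Bin(m-1,1-u)$, we have
\begin{equation}\label{e-phi}
\phi_\M'(u)=m\,E[v_{1+J}-v_{2+J}],\qquad \int_0^1\phi_\M(u)\,du=\frac1n\sum_jv_j .
\end{equation}
Thus $\phi_\M$ is strictly increasing on $[0,1]$ unless $\M$ is flat. If $\M$ is feasible, then $\phi'_\M\le m$, and $\phi_\M(1-b/n)\le1/b$ for $0<b\le n$.

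\medskip\noindent{\bf Utility, strategies, and equilibrium.}
An agent maximizes her expected prize minus her cost. A strategy is a joint distribution of $(c,q)$ in which $c$ has law $F$. Throughout, {\em equilibrium} means symmetric Bayes--Nash equilibrium, possibly mixed. Its {\em output distribution} is the law $G$ of $q$, and $G(x)=\Pr(q\le x)$ includes the probability of abstaining.

If the contest is not flat, $G$ has no atom at any $x\ge0$. Indeed, an entry at an atom earns the average of $\phi_\M$ over $[G(x-),G(x)]$, while every higher entry earns at least $\phi_\M(G(x))$. By~\eqref{e-N}, almost every type at the atom would gain by moving slightly up. Hence in any equilibrium of any contest, flat or not, the expected prize is
\[
R(q)=\phi_\M(G(q))\quad\text{for } q\ge0,\qquad R(\bot)=0.
\]
The function $R$ is continuous, and for $q\sim G$,
\begin{equation}\label{e-prize}
\Pr(R(q)\ge r)\le\big|\{u:\phi_\M(u)\ge r\}\big|\qquad\text{for all } r>0.
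\end{equation}

\medskip\noindent{\bf Objectives and benchmark.}
The principal maximizes the expectation of an increasing function of the $n$ outputs, where abstention counts as output $0$. We write $\opt$ for the supremum of this expectation over all feasible contests and all their equilibria. The benchmark may thus be tailored to $F$.

A {\em detail-free design} is a contest, or a lottery over contests drawn publicly before the agents act, that does not depend on $F$. It is a {\em $\rho$-approximation} if it achieves at least $\opt/\rho$ for every $F$, whichever equilibria are played.

\section{The best submission}
\label{s-max}

In this section the objective is the maximum output. Its expectation is $\int_0^\infty(1-G(x)^n)\,dx$.

\paragraph{Existence and uniqueness of equilibria.}
Every contest has an equilibrium in every population; we prove this in Appendix~\ref{a-exist}. The output distribution of winner-take-all is unique (Corollary~\ref{c-unique}). We do not need uniqueness for other contests.

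\subsection{Level-set lemma}

Fix a population. Let $G$ and $H$ be equilibrium output distributions of contests $\A$ and $\M$, with expected prizes $R_\A$ and $R_\M$, and put $D=R_\A-R_\M$.

\begin{lemma}\label{l-rp}
For every $t$, the set $S=\{q\in Q:D(q)>t\}$ satisfies $G(S)\ge H(S)$.
\end{lemma}
\begin{proof}
Draw one type $c$, and let $q$ and $q'$ be its actions in the two equilibria. Almost surely both have finite cost, and
\[
R_\A(q)-c(q)\ge R_\A(q')-c(q'),\qquad R_\M(q')-c(q')\ge R_\M(q)-c(q).
\]
Adding these gives $D(q)\ge D(q')$.
\end{proof}

On the boundary of $S$ we have $\phi_\A(G)=t+\phi_\M(H)$, so there $G$ is a known function $\gamma$ of $H$. If $\gamma$ has slope less than one, each bounded component of $S$ has at most as much mass under $G$ as under $H$. The deficit must then be made up by the unbounded component, whose surplus is at most $1-\gamma(1)$. The next lemma makes this precise.

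\begin{lemma}[Level-set Lemma]\label{l-level}
Suppose the polynomial $\phi_\A$ is strictly increasing on $[0,\infty)$. Let $x\ge0$ and $w=H(x)$, and let $y\in[w,1]$ and $t\ge0$ satisfy
\begin{equation}\label{e-hyp}
t+\phi_\M(y)<\phi_\A(G(x)).
\end{equation}
If $\gamma:[0,1]\to[0,\infty)$ is continuously differentiable and $\phi_\A(\gamma(u))=t+\phi_\M(u)$ for all $u$, then
\begin{equation}\label{e-level}
\int_w^y(1-\gamma'(u))\,du\ \le\ (1-\gamma(1))^++\int_0^1(\gamma'(u)-1)^+\,du .
\end{equation}
\end{lemma}
\begin{proof}
Since $D(\bot)=0\le t$, the set $S=\{D>t\}$ is a relatively open subset of $[0,\infty)$. It is therefore a countable union of disjoint intervals. Consider one of them, with endpoints $a<b\le\infty$. By continuity $D(a)\ge t$, so $G(a)\ge\gamma(H(a))$. If $b<\infty$ then $D(b)=t$, so $G(b)=\gamma(H(b))$. If $b=\infty$, which happens for at most one interval, then $G(b)=H(b)=1$.

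Let $U$ be the union of the disjoint intervals $(H(a),H(b))$. As $G$ has no atoms in $[0,\infty)$, summing over the components gives
\begin{equation}\label{e-GS}
G(S)\le(1-\gamma(1))^++\int_U\gamma'(u)\,du .
\end{equation}

Suppose $\M$ is not flat. Then $H$ has no atoms in $[0,\infty)$ either, so $H(S)=|U|$. Lemma~\ref{l-rp} and~\eqref{e-GS} give $\int_U(1-\gamma')\le(1-\gamma(1))^+$. Each $u\in(w,y)$ equals $H(q)$ for some $q>x$, and this $q$ lies in $S$ because
\[
D(q)\ge\phi_\A(G(x))-\phi_\M(y)>t .
\]
So $U$ contains all but countably many points of $(w,y)$. On the rest of $U$ we use $1-\gamma'\ge-(\gamma'-1)^+$, and~\eqref{e-level} follows.

If $\M$ is flat, then $\gamma'=0$ and $S\supseteq[x,\infty)$. Hence $y-w\le H(S)\le G(S)\le(1-\gamma(1))^+$.
\end{proof}

\begin{corollary}\label{c-unique}
All equilibria of the winner-take-all contest have the same output distribution.
\end{corollary}
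\begin{proof}
Take $\A=\M=\M^1$ and suppose $G(x)>H(x)=w$. Choose $y\in(w,G(x))$ and $t\in(0,G(x)^m-y^m)$. Since $m\ge2$, the function $\gamma(u)=(t+u^m)^{1/m}$ has $\gamma'<1$, and $\gamma(1)>1$. So the left side of~\eqref{e-level} is positive and the right side is zero. Thus $G\le H$, and by symmetry $G=H$.
\end{proof}

\subsection{Winner-take-all is a 2-approximation in every population}

\begin{theorem}\label{t-main}
Let $n\ge3$ and let $F$ be any population. Let $G$ be the equilibrium output distribution of the winner-take-all contest, and let $H$ be the output distribution of any equilibrium of any feasible contest $\M$. Then
\begin{equation}\label{e-main}
1-G(x)^n\ \ge\ \tfrac12\big(1-H(x)^n\big)\qquad\text{for all }x\ge0 .
\end{equation}
Consequently, the expected maximum output $\wta$ of winner-take-all satisfies $\opt\le2\cdot\wta$.
\end{theorem}

The factor $\frac12$ comes from midpoint convexity. We choose $t$ so that $\gamma$ crosses the diagonal near the point $y$ for which $y^n$ is halfway between $H(x)^n$ and $1$. The following lemma then shows that the deficit below $y$ outweighs the surplus above it. It concerns only prize vectors, and is proved in Appendix~\ref{a-convex} by reduction to simple contests.

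\begin{lemma}\label{l-convex}
Let $n\ge4$, let $\M$ be feasible, and let $2^{-1/n}\le y\le1$. Then $t_0:=y^m-\phi_\M(y)\ge0$. For every $t>t_0$, the function
\[
g(u)=(t+\phi_\M(u))^{1/m}-u
\]
is strictly decreasing on $[0,1]$ and is a convex function of $u^n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Suppose~\eqref{e-main} fails at $x$. Put $w=H(x)$ and $y=\big(\frac{1+w^n}2\big)^{1/n}$, so that $w<y<G(x)$. We treat $n\ge4$ here and $n=3$ in Appendix~\ref{a-three}.

Choose $t$ with $t_0<t<G(x)^m-\phi_\M(y)$. Then~\eqref{e-hyp} holds for $\A=\M^1$, and $g(y)>0$. Apply Lemma~\ref{l-level} with $\gamma(u)=u+g(u)$. Since $g$ is decreasing, the last integral in~\eqref{e-level} vanishes, and we obtain
\[
g(w)-g(y)\le\max\{0,-g(1)\}.
\]
The left side is positive because $g$ is strictly decreasing. It also exceeds $-g(1)$, because $y^n$ is the midpoint of $w^n$ and $1$, so that convexity gives
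\[
g(w)-g(y)\ \ge\ g(y)-g(1)\ >\ -g(1).
\]
This contradiction proves~\eqref{e-main}. Integrating over $x$ gives $\opt\le2\cdot\wta$.
\end{proof}

\subsection{The factor 2 is tight}

In the following population, a moderate reward for rank induces every active agent to submit a good entry. A steeper reward induces about half of them to edge past the others, who then give up.

\begin{example}\label{ex-tight}\rm
Let $\M=(\frac34,\frac14,0,\ldots,0)$, and write $\phi=\phi_\M$ and $\psi(u)=u^m$. Fix $\alpha\in(\frac12,1)$ and $\eta\in(0,1)$. Since $\phi'(1)=m/2$ and $\psi'(1)=m$, all small $\eps>0$ satisfy
\begin{equation}\label{e-slopes}
(1-\alpha)\psi'(u)\le\phi'(u')\le\alpha\psi'(u)\qquad\text{for all }u,u'\in[1-\eps,1].
\end{equation}
With probability $1-\eps$ an agent can only abstain. Otherwise she is {\em active} and draws $s$ uniformly from $[0,1]$. She can abstain at no cost, submit a {\em standard} entry of quality $1+\eta s$, or submit one {\em alternative} entry, determined as follows.
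\begin{itemize}
\item With probability $\alpha$ she is {\em ambitious}. Her standard entry is free. Her alternative has quality $1+\eta(2-s)$ and costs $\phi(1)-\phi(1-\eps(1-s))$.
\item With probability $1-\alpha$ she is {\em cautious}. Her alternative is free and has quality $\eta(1-s)$. Her standard entry costs $\phi(1-\eps(1-s))-\phi(1-\eps)$.
\end{itemize}
Each fixed quality is available with probability zero, so~\eqref{e-N} holds.

In $\M$, it is an equilibrium for all active agents to submit their standard entries. The costs make each of them indifferent between her two entries, and one of the two is free. The expected maximum output is at least $1-(1-\eps)^n$.

In winner-take-all, it is an equilibrium for all active agents to submit their alternatives. In that profile an ambitious agent's alternative earns $\psi(1-\alpha\eps s)-\psi(1-\alpha\eps)$ more than her standard entry, and by~\eqref{e-slopes} this covers its cost. A cautious agent's standard entry would earn $\psi(1-\alpha\eps)-\psi(1-\alpha\eps-(1-\alpha)\eps s)$ more than her alternative, and by~\eqref{e-slopes} this is at most its cost. By Corollary~\ref{c-unique},
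\[
\wta\le n\eps\big(\alpha(1+2\eta)+\eta\big).
\]
Letting $\eps\to0$, and then $\eta\to0$ and $\alpha\to\frac12$, gives $\opt/\wta\to2$.
\end{example}

The example works equally well with $\M=(\frac12,0,\ldots,0)$, so doubling a single prize can nearly halve the expected quality of the winner. It also shows why we need $n\ge3$. For $n=2$, take $\alpha=0$ and $\M=\M^1$. Then~\eqref{e-slopes} holds on the left with equality, both profiles are equilibria of winner-take-all, and the ratio of their values is unbounded as $\eta\to0$. The example uses agents with two possible entries; we do not claim that 2 is tight for simple agents alone.

Finally, a contest with $v_1<1$ attracts no entries from simple agents whose cost lies in $(v_1,1)$, while winner-take-all attracts some. So winner-take-all is the only feasible prize vector with a finite ratio, and 2 is the best ratio of any deterministic detail-free design within the budget.

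\section{Other objectives}
\label{s-other}

We now consider a principal who values more than one entry. For an output distribution $G$, let $\lambda_G(x)=n(1-G(x))$ be the expected number of entries better than $x$. We will bound this quantity at every threshold.

\subsection{Deviation lemma}

When many entries exceed a threshold, we can compete with a much stronger benchmark. A {\em plan} is any rule, possibly randomized, that observes all types and assigns actions $q_1,\ldots,q_n$ with $E[\sum_ic_i(q_i)]\le1$. Every equilibrium of a feasible contest is a plan, since each agent has a free action and so has nonnegative utility.

\begin{lemma}\label{l-dev}
Suppose a plan produces $L$ entries better than $x$ in expectation, and let $L=a+b$ with $a,b>0$. Then every equilibrium output distribution $G$ of every contest $\A$ satisfies
\[
\phi_\A(G(x))\le\frac1a+\phi_\A\Big(1-\frac bn\Big).
\]
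\end{lemma}
\begin{proof}
Call a type {\em cheap} if it can produce some quality above $x$ at cost at most $1/a$. In expectation, at most $a$ agents incur a cost above $1/a$ in the plan. So a type is cheap with probability at least $b/n$. In the equilibrium of $\A$, a cheap type can secure utility $r=\phi_\A(G(x))-1/a$. Costs are nonnegative, so her expected prize is at least $r$. If $r>\phi_\A(1-b/n)$, then~\eqref{e-prize} says that such a prize has probability less than $b/n$, a contradiction.
\end{proof}

\subsection{Harmonic prizes nearly dominate every contest}

The {\em harmonic contest} $\Z$ with top prize $B$ has $v_j=B/j$. Its total prize is at most $B(1+\ln n)$, and
\begin{equation}\label{e-Z}
\phi_\Z(u)=\frac Bn\sum_{i=0}^{m}u^i=\frac{B(1-u^n)}{n(1-u)} .
\end{equation}

\begin{theorem}\label{t-harmonic}
Let $0<\eps<1$ and $B=25/\eps^2$. In any population, let $G$ be an equilibrium output distribution of $\Z$, and let $x\ge0$.
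\begin{enumerate}
\item If some plan produces $L$ entries better than $x$ in expectation, then $\lambda_G(x)\ge(1-\eps)L-1$.
\item If $H$ is an equilibrium output distribution of a feasible contest $\M$, then $\lambda_G(x)\ge(1-\eps)\lambda_H(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\lambda=\lambda_G(x)$, and assume $L>0$. Apply Lemma~\ref{l-dev} with $a=L/(1+\sqrt B)$. By~\eqref{e-Z} and $G(x)^n\le e^{-\lambda}$,
\[
B\,\frac{1-e^{-\lambda}}{\lambda}\le\frac1a+\frac Bb=\frac{(1+\sqrt B)^2}{L},
\]
where the fraction on the left is $1$ if $\lambda=0$. Therefore
\begin{equation}\label{e-bulk}
\frac{\lambda}{1-e^{-\lambda}}\ge\frac{L}{(1+\eps/5)^2}\ge\Big(1-\frac{2\eps}5\Big)L .
\end{equation}
The left side is at most $1+\lambda$, which proves the first part.

For the second part, take $L=\lambda_H(x)$. If $\lambda\ge\ln(2/\eps)$, the claim follows from~\eqref{e-bulk}. If $G(x)\le\eps$, then $\lambda\ge(1-\eps)n\ge(1-\eps)L$. So assume $\lambda<\ln(2/\eps)$ and $G(x)>\eps$. The function $\sqrt\eps\,(4+\ln(2/\eps))$ is increasing on $(0,1]$ and is less than $5$ at $\eps=1$. Hence $(4+\lambda)^2<\eps B$.

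Let $u_0=G(x)-\eps/m>0$. For $u\in[u_0,1]$, the variable $J$ in~\eqref{e-phi} has mean at most $n(1-u_0)\le\lambda+2$. By Jensen's inequality,
\[
\phi_\Z'(u)=mB\,E\Big[\frac1{(J+1)(J+2)}\Big]\ge\frac{mB}{(4+\lambda)^2}>\frac m\eps .
\]
In particular $\phi_\Z(u_0)<\phi_\Z(G(x))-1$. Since $\phi_\M(1)\le1$, we can choose $t$ with
\[
\phi_\Z(u_0)<t<\phi_\Z(G(x))-\phi_\M(1).
\]
The function $\gamma(u)=\phi_\Z^{-1}(t+\phi_\M(u))$ takes values in $(u_0,G(x))$, so $\gamma'=\phi_\M'/\phi_\Z'(\gamma)\le\eps$. Lemma~\ref{l-level} with $y=1$ gives $(1-\eps)(1-H(x))\le1-\gamma(1)$. As $t$ increases to its upper limit, $\gamma(1)\to G(x)$, and the claim follows.
\end{proof}

The second part says that the outputs of $\Z$ stochastically dominate those of $\M$ after each entry of $\M$ is deleted independently with probability $\eps$. This comparison applies to every increasing objective. For a norm, Jensen's inequality shows that the deletions lose at most an $\eps$ fraction of the expected value, which gives the following.

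\begin{corollary}
In every population, every equilibrium of the harmonic contest with $B=25/\eps^2$ achieves at least $(1-\eps)\opt$, simultaneously for all objectives that are monotone norms of the output vector.
\end{corollary}

\subsection{Ignorance of the population costs a logarithmic factor}

Let $S_k$ be the sum of the $k$ largest outputs, where $1\le k\le n$. Thus $S_1$ is the maximum and $S_n$ is the sum. Let $\mathcal J$ be the set of powers of two in $[1,k]$, and let $K=1+\lfloor\log_2k\rfloor$ be its size.

\begin{theorem}\label{t-lottery}
Announcing $\M^j$ for a uniformly random $j\in\mathcal J$ is a $32K$-approximation, simultaneously for all the objectives $S_1,\ldots,S_k$.
\end{theorem}
\begin{proof}
Let $N(x)$ be the number of entries better than $x$, so that $S_\ell=\int_0^\infty\min\{N(x),\ell\}\,dx$. Fix $\ell\le k$, a threshold $x$, and an equilibrium output distribution $H$ of a feasible contest. Put $L=\lambda_H(x)$. In that equilibrium the integrand has mean at most $\min\{L,\ell\}$. It suffices to find $j\in\mathcal J$ such that its mean is at least $\min\{L,\ell\}/32$ in every equilibrium of $\M^j$.

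If $L<8$, take $j=1$. Theorem~\ref{t-main} gives $\Pr(N(x)\ge1)\ge(1-e^{-L})/2\ge L/32$.

If $L\ge8$, let $j$ be the largest power of two not exceeding $\min\{L/8,\ell\}$, so $j\ge\min\{L,\ell\}/16$. Let $G$ be an equilibrium output distribution of $\M^j$. Lemma~\ref{l-dev} with $a=b=L/2$ gives
\[
\Pr\big(\Bin(m,1-G(x))<j\big)=j\,\phi_{\M^j}(G(x))\le j\Big(\frac2L+\frac2L\Big)\le\frac12 .
\]
Hence $N(x)\ge j$ with probability at least $\frac12$, and the integrand has mean at least $j/2$.
\end{proof}

\begin{theorem}\label{t-lower}
For every detail-free design with expected total prize $W$, there is a population of simple agents with a common cost in which $E[S_k]\le\frac{16W}K\cdot\opt$, whichever equilibria are played.
\end{theorem}
\begin{proof}
For $j\in\mathcal J$, let $F_j$ consist of simple agents with cost $\frac1{2j}$ and quality uniform on $[1,2]$. Let $p$ be the probability of entry in an equilibrium of $\M^j$ for $F_j$. If $p<1$, abstaining is optimal for some agents, which requires $\frac1j\Pr(\Bin(m,p)<j)\le\frac1{2j}$. Whether or not $p<1$, there are therefore at least $j$ entries with probability at least $\frac12$. So $\opt\ge j/2$ for $F_j$.

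Now let $\A$ be any contest, and let $p_j$ be the probability of entry in an equilibrium of $\A$ for $F_j$. Every entrant expects a prize of at least $\frac1{2j}$, so~\eqref{e-prize} gives
\[
\sum_{j\in\mathcal J}\frac{p_j}{2j}\le\int_0^1\sum_{j\in\mathcal J}\frac1{2j}\,\mathbf 1\Big[\phi_\A(u)\ge\frac1{2j}\Big]du\le2\int_0^1\phi_\A(u)\,du .
\]
Averaging over the design and using~\eqref{e-phi} gives $\sum_jE[np_j]/j\le4W$. Hence $E[np_j]\le4Wj/K$ for some $j$. Qualities are at most $2$, so $E[S_k]\le8Wj/K$ in the population $F_j$.
\end{proof}

With $W=1$, the two theorems show that the best detail-free ratio for $S_k$ is $\Theta(1+\log k)$. With $k=n$, Theorem~\ref{t-lower} shows that a constant ratio for the sum requires a budget of $\Omega(\log n)$. So for fixed $\eps$, the budget in Theorem~\ref{t-harmonic} is optimal up to a constant factor.

\section{Discussion}

The exactly optimal contest is sensitive to how agents behave, but the value of knowing that behavior is limited. A principal who wants one excellent entry can gain at most a factor of two by learning everything about the population and redividing the prize. A principal who wants $k$ good entries can gain a factor of order $\log k$. That much can already be gained when the only unknown is a common entry cost. Up to a constant, then, knowing nothing about the agents' cost functions is no worse than being ignorant of that one number.

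\subsection{Further directions}

\noindent{\bf Beyond the model.}
As in~\cite{GK}, our agents are risk-neutral and ex ante identical, they know the quality of the entry they submit, and they play a symmetric equilibrium. The proofs use all of these assumptions. With noisy quality, for example, the inequality $D(q)\ge D(q')$ holds only in expectation and says nothing about an individual level set. Which restrictions on noise or asymmetry preserve a constant guarantee?

\medskip\noindent{\bf Randomization.}
The ratio 2 is optimal among fixed prize vectors. We do not know whether a public lottery over contests does better for the best submission.

\medskip\noindent{\bf Cardinal information.}
Apart from the first part of Theorem~\ref{t-harmonic}, our benchmark is the best rank-order contest. A principal who can measure quality can also set minimum standards, as in~\cite{CHS}. It is natural to ask which simple mechanisms are approximately optimal in that larger class when the population is arbitrary.

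\appendix

\section{Proofs from Section~\ref{s-max}}

Throughout this appendix, $\phi=\phi_\M$ and $t_0=y^m-\phi(y)$.

\subsection{Proof of Lemma~\ref{l-convex}}
\label{a-convex}

Here $m\ge3$ and $y^m\ge y^n\ge\frac12$. Fix $u\in(0,1)$, and put $p=1-u$, $\beta=\frac{m-1}m$ and $T=t+\phi(u)$. With $J\sim\Bin(m-1,p)$ and $J'\sim\Bin(m-2,p)$, define
\[
\delta=E[v_{1+J}-v_{2+J}],\qquad \zeta=E[v_{2+J'}-v_{3+J'}] .
\]
Conditioning on one Bernoulli trial gives
\[
\phi'=m\delta,\qquad u\delta'=(m-1)(\delta-\zeta),\qquad \phi=u\delta+E[v_{2+J}]\ge u\delta .
\]
Hence $\gamma=T^{1/m}$ satisfies $\gamma'=\delta/T^\beta$ and
\begin{equation}\label{e-second}
T^\beta\big(u\gamma''+m(1-\gamma')\big)=\big(T^\beta-\delta\big)+(m-1)\Big(T^\beta-\zeta-\frac{u\delta^2}T\Big).
\end{equation}
The derivative of $g$ with respect to $u^n$ is $(\gamma'-1)/(nu^m)$, and the derivative of this expression in $u$ has the sign of~\eqref{e-second}. It therefore suffices to show that $t_0\ge0$ and that, at $t=t_0$,
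\begin{equation}\label{e-two}
T>0,\qquad \max\Big\{\delta,\ \zeta+\frac{u\delta^2}T\Big\}\le T^\beta .
\end{equation}
For $t>t_0$ the last inequality is then strict, which gives both $g'<0$ and convexity.

At $t=t_0$, the quantities $t_0$, $T$, $\delta$ and $\zeta$ are affine in the prize vector. On $\{T>0\}$ the function $\delta^2/T$ is jointly convex and $T^\beta$ is concave. So the prize vectors that satisfy our conditions form a convex set, and we need only check the zero contest and the simple contests $\M^k$. For the zero contest, $\delta=\zeta=0$ and $T=t_0=y^m$. For $\M^k$ we have $\delta=\frac1k\Pr(J=k-1)$ and $\zeta=\frac1k\Pr(J'=k-2)$.

\medskip\noindent{\bf Case $k=1$.}
Here $t_0=0$, $T=u^m$, $\delta=u^{m-1}$ and $\zeta=0$. So the second part of~\eqref{e-two} holds with equality.

\medskip\noindent{\bf Case $k\ge3$, except $k=m=3$.}
We have $t_0\ge\frac12-\frac1k>0$, and we claim that $\delta,\zeta\le t_0$. For $k\ge4$ this follows from $\delta,\zeta\le\frac1k$. For $k=3$ and $m\ge4$, we use the fact that $b_i=\Pr(\Bin(N,p)=i)\le\frac12$ whenever $0<i<N$. (Indeed $b_{i-1}b_{i+1}\ge b_i^2/4$, so $b_{i-1}+b_{i+1}\ge b_i$.) This gives $\delta,\zeta\le\frac16\le t_0$.

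It follows that $\delta\le T$ and $\zeta+u\delta^2/T\le\zeta+u\delta\le t_0+\phi=T$. Both quantities are also at most $1$, and $\min\{T,1\}\le T^\beta$.

\medskip\noindent{\bf Case $k=m=3$.}
Here $T\ge t_0\ge2^{-3/4}-\frac13>\frac14$, while $\delta=p^2/3$ and $\zeta=p/3$. Since $up^4\le\frac{256}{3125}<\frac1{12}$, the maximum in~\eqref{e-two} is at most
\[
\tfrac13+\tfrac49up^4<\tfrac{10}{27}<4^{-2/3}\le T^\beta .
\]

\medskip\noindent{\bf Case $k=2$.}
Now $\delta=\frac{m-1}2pu^{m-2}$ and $\zeta=\frac12u^{m-2}$, and $\phi=us$ where $s=\delta+\zeta$. Also
\[
t_0=\tfrac12y^{m-1}\big(1-n(1-y)\big).
\]
For $y\ge2^{-1/n}$ we have $n(1-y)\le\ln2$, so $t_0$ is increasing in $y$ and $t_0\ge\frac{1-\ln2}4>\frac1{16}$. Evaluating at $y=2^{-1/n}$ gives $t_0>0.128$ for $m=3$ and $t_0>0.116$ for $m=4$. Thus
\begin{equation}\label{e-t0}
t_0\ge\frac1{4(m-1)}\qquad\text{for all }m\ge3 .
\end{equation}

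Suppose $m\ge4$. The number $s$ is the product of $m-2$ factors $u$ and one factor $\frac{mp+u}2$. The AM--GM inequality gives $s^{1/(m-1)}\le u+\frac{mp-u}{2(m-1)}$, and so
\[
s^{1/\beta}-\phi=s\big(s^{1/(m-1)}-u\big)\le\frac{u^{m-2}(m^2p^2-u^2)}{4(m-1)}\le\frac{(1-2/m)^{m-2}}{m-1}\le\frac1{4(m-1)} .
\]
We used that $p^2u^{m-2}$ is largest at $p=2/m$, and that $(1-2/m)^{m-2}$ is decreasing in $m$. By~\eqref{e-t0}, $s\le T^\beta$. Since $u\delta\le T$, the maximum in~\eqref{e-two} is at most $s$.

Suppose $m=3$. Then $\delta=up$, $\zeta=u/2$, $\phi=u^2(\frac32-u)$ and $t_0\ge\frac18$. We have $2u\delta-\phi=u^2(\frac12-u)\le t_0$, so $u\delta/T\le\frac12$. The maximum in~\eqref{e-two} is therefore at most $r=u(2-u)/2$. Now $r^2=u^2(1-u+u^2/4)\le\phi$, and $r^{3/2}-r^2\le\frac{27}{256}<\frac18$ for all $r\ge0$. Hence $r^{3/2}\le T$, as required. \qed

\subsection{Proof of Theorem~\ref{t-main} for three agents}
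\label{a-three}

When $n=3$ the slope of $\gamma$ can exceed one near $u=0$, so we must bound the last term of~\eqref{e-level}. Suppose as before that $w=H(x)<y<G(x)$, where $y^3=\frac{1+w^3}2$. By Corollary~\ref{c-unique}, $\M\ne\M^1$. From $y\ge2^{-1/3}$ we get $y>0.79$ and $y(3y-2)>0.3$.

For $\M^1$, $\M^2$, $\M^3$ and the zero contest, $t_0$ equals $0$, $\frac12y(3y-2)$, $y^2-\frac13$ and $y^2$ respectively. So $t_0>0$ for $\M$. Apply Lemma~\ref{l-level} with $\A=\M^1$, $t=t_0$ and
\[
\gamma(u)=\sqrt{y^2+\phi(u)-\phi(y)},\qquad g(u)=\gamma(u)-u .
\]
We have $g(y)=0$. Also $g(1)\le0$, because $\phi(1)-\phi(y)\le v_1(1-y^2)$. The lemma therefore gives
\begin{equation}\label{e-X}
g(w)+g(1)\le X:=\int_0^1(\gamma'(u)-1)^+\,du .
\end{equation}
We will show that~\eqref{e-X} is false. Let $d=v_2-v_3\le\frac12$, so that $\M^2$ has weight $2d$ in $\M$. Let $\omega=1-(v_1-v_2)$ be the total weight of the contests other than $\M^1$. Then $\omega>0$ and $\omega\ge2d$.

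\medskip\noindent{\bf The left side.}
Put $z=\frac12(1-w)^2\in(0,\frac12]$. The identity
\[
32(1+w^3)-(3+w^2)^3=(1-w)^3(5+15w+3w^2+w^3)
\]
shows that $y\ge\frac{3+w^2}4$, that is, $2y-1-w\ge z$. The quantity $g(w)+g(1)$ is concave in the prize vector and vanishes for $\M^1$. For each of the other three contests, $\gamma(1)\ge y$ and $\gamma(w)\ge\sqrt{y^2-z}$, so
\[
g(w)+g(1)\ \ge\ z-y+\sqrt{y^2-z}\ \ge\ \Delta(z):=z-0.79+\sqrt{0.79^2-z}.
\]
The function $\Delta$ is concave, with $\Delta(0)=0$, $\Delta(0.06)>0.02$ and $\Delta(0.5)>0.02$. So for $\M$,
\begin{equation}\label{e-left}
g(w)+g(1)\ge\omega\Delta(z)>0,\qquad\text{and}\qquad g(w)+g(1)>0.04\,d\quad\text{if } z\ge0.06 .
\end{equation}

\medskip\noindent{\bf The right side.}
Write $\gamma(u)^2=\tau+2du+bu^2$. Then $b=1-\omega-d\le1-3d$, and $\tau\ge t_0\ge d\,y(3y-2)\ge0.3\,d$. Moreover,
\[
\gamma^2\big((\gamma')^2-1\big)=d^2-\tau-(1-b)(\gamma^2-\tau),
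\]
and the right side is nonincreasing in $u$. If $\tau\ge d^2$, then $X=0$, and~\eqref{e-left} contradicts~\eqref{e-X}.

Suppose then that $\tau<d^2$. This forces $0.3<y(3y-2)<d\le\frac12$. Hence $y<\frac{2+\sqrt{10}}6$, which gives $w<0.65$ and $z>0.06$. By~\eqref{e-left}, the left side of~\eqref{e-X} exceeds $0.012$.

On the other hand, $\gamma'>1$ only on an initial interval, so $X=\max g-\sqrt\tau$. Let $r=\sqrt\tau/d$, so that $0.77<\sqrt{0.3/d}\le r<1$, and let $X_0=\frac{(1-r)^2}{6r}<0.012$. For all $u\in[0,1]$,
\[
(u+\sqrt\tau+X_0)^2-\gamma(u)^2\ \ge\ 3du^2-2d(1-r)u+2drX_0\ =\ 3d\Big(u-\frac{1-r}3\Big)^2\ \ge\ 0 .
\]
So $X\le X_0<0.012$, which again contradicts~\eqref{e-X}. \qed

\section{Equilibrium Existence}
\label{a-exist}

Let $\mathcal C$ be the space of lower semicontinuous functions $Q\to[0,\infty]$ under epi-convergence. Thus $c_k\to c$ means that for every $q$, all sequences $q_k\to q$ satisfy $\liminf c_k(q_k)\ge c(q)$, and some sequence $q_k\to q$ satisfies $c_k(q_k)\to c(q)$. This space is compact and metrizable~\cite[Chapter~7]{RWets}. Formally, a population is a Borel probability measure on $\mathcal C$ that is concentrated on normalized types and satisfies~\eqref{e-N}.

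We work with distributional strategies, following Milgrom and Weber~\cite{MW}. We use Glicksberg's theorem~\cite{Glick}: a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

\begin{proposition}
Every contest has an equilibrium in every population.
\end{proposition}
\begin{proof}
Let $\phi=\phi_\M$. Let $\mathcal K$ be the set of probability measures on $\mathcal C\times Q$ that have first marginal $F$ and are concentrated on the closed set $\{(c,q):c(q)\le v_1\}$. It is convex and weakly closed. It is tight, because $\sup\{q:c(q)\le v_1\}$ is almost surely finite. So it is compact.

We first smooth the ranking. For $k\ge1$ and $\mu\in\mathcal K$, let
\[
G^k_\mu(q)=\int\min\{1,k(q-q')^+\}\,d\mu(c',q'),\qquad R^k_\mu(q)=\mathbf 1[q\ne\bot]\,\phi(G_\mu^k(q)).
\]
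These are jointly continuous in $(\mu,q)$. Every type $c$ has a smallest maximizer of $R^k_\mu-c$, which is measurable in $c$ and costs at most $v_1$. By the two properties of epi-convergence, the triples $(\mu,c,q)$ in which $q$ is a maximizer of cost at most $v_1$ form a closed set. Hence the correspondence that sends $\mu$ to the measures in $\mathcal K$ concentrated on maximizers satisfies Glicksberg's hypotheses. Let $\mu_k$ be a fixed point.

Let $(c_k,q_k)\sim\mu_k$ and $U_k=G^k_{\mu_k}(q_k)$. By passing to a subsequence and using Skorokhod's representation, we may assume that $(c_k,q_k,U_k)\to(c,q,U)$ almost surely. Let $G$ be the law of $q$. Whenever $q'_k\to q'$, all limit points of $G^k_{\mu_k}(q_k')$ lie in $[G(q'-),G(q')]$. Compare $q_k$ with a sequence $q'_k\to q'$ along which $c_k(q_k')\to c(q')$. In the limit, almost surely,
\begin{equation}\label{e-limit}
\mathbf 1[q\ne\bot]\,\phi(U)-c(q)\ \ge\ \mathbf 1[q'\ne\bot]\,\phi(G(q'-))-c(q')\qquad\text{for all }q'\in Q .
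\end{equation}
If the contest is flat, this is the equilibrium condition. The same is true if $G$ has no atoms in $[0,\infty)$, since then $U=G(q)$ whenever $q\ne\bot$.

It remains to rule out an atom of mass $\alpha>0$ at some $x\ge0$ when $\phi$ is strictly increasing. Letting $q'$ decrease to $x$ in~\eqref{e-limit} and using~\eqref{e-N} shows that $U\ge G(x)$ almost surely on the event $\{q=x\}$. Now let $I=(x-r,x+r)$, where neither endpoint is an atom of $G$, and let $\tilde q_k$ be an independent copy of $q_k$. Then
\[
E\big[U_k\mathbf 1[q_k\in I]\big]\le\Pr(q_k\in I,\ \tilde q_k<q_k)\le\Pr(q_k\in I)\Big(\Pr(q_k\le x-r)+\tfrac12\Pr(q_k\in I)\Big).
\]
Letting $k\to\infty$ and then $r\to0$ gives $E[U\mathbf 1[q=x]]\le\alpha\,(G(x)-\alpha/2)$, a contradiction.
\end{proof}

\end{document}
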